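# Periodic oscillations in the formula size of parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L(n)$ be the least number of leaves in a De Morgan formula for the parity of $n$ bits. Splitting the variables at half gives $L(n)\le n^2P_0(\log_2n)$, where $P_0$ is periodic and oscillates between $1$ and $9/8$. Khrapchenko's bound gives $L(n)\ge n^2$. We show that no choice of formula removes the oscillation:
$$L(n)=n^2P(\log_2n)+o(n^2),$$
where $P$ is continuous, $1$-periodic, and equal to $1$ *only* at the integers. Thus Khrapchenko's bound is not asymptotically sharp, and $L(n)/n^2$ has no limit. This follows from an inequality for all Boolean functions: average sensitivity $I>0$ forces formula size at least $I^2(1+\|\log_2I\|^C)$. Here $C$ is an absolute constant and $\|\cdot\|$ is the distance to the nearest integer.

## 1. Introduction

Hwang, Janson and Tsai [3] determined when the solution of
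$$f(n)=\alpha f(\lfloor n/2\rfloor)+\beta f(\lceil n/2\rceil)+g(n)$$
has the form $n^{\log_2(\alpha+\beta)}P(\log_2n)-Q(n)$, with $P$ continuous and periodic and $Q$ of smaller order. One of their basic examples is $\alpha=\beta=2$, $g=0$, $f(1)=1$, whose solution is
$$S(n)=n^2P_0(\log_2n),\qquad P_0(t)=2^{-\{t\}}\bigl(3-2^{1-\{t\}}\bigr).\tag{1.1}$$

Such an identity gives the cost of one construction. It does not say whether the oscillation comes from the decision to split at half or from the problem being solved. We answer this for the classical problem behind (1.1). Our aims are

- to prove that the *optimal* formula size of parity has a non-constant periodic factor in its leading term; and
- to deduce this from a log-periodic strengthening of Khrapchenko's inequality that holds for every Boolean function.

**Formula size.** A *formula* is a binary tree with gates $\wedge,\vee$ and with literals at the leaves. Its size is its number of leaves. Let $L(f)$ be the least size of a formula for $f$, and put $L(n)=L(x_1\oplus\dots\oplus x_n)$. Since $g\oplus h=(g\wedge\neg h)\vee(\neg g\wedge h)$,
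$$L(m+n)\le2L(m)+2L(n).\tag{1.2}$$
This yields Yablonskii's bound $L(n)\le S(n)\le\frac98n^2$ of 1954 [13]. Khrapchenko [5] proved in 1971 that $L(f)\ge I(f)^2$. Here the *average sensitivity* $I(f)$ is the expected number of bits of a uniform input whose flip changes $f$. In particular $L(n)\ge n^2$, with equality when $n$ is a power of two.

**Earlier lower bounds.** For other $n$, the best established bounds that we know of are Rychkov's [9]: $n^2+3$ for odd $n\ge5$, and $n^2+2$ for even $n$ that are not powers of two. The same paper proves $L(6)=40$, first obtained by Cherukhin with a computer. Tarui [12] and Rychkov [10] describe the optimal formulas when $n$ is a power of two.

The equality $L(n)=S(n)$ was announced by Lee [8]. As we understand that argument, it bounds $L(n)$ below by the minimum of $\sum_{i\le n}\lceil4^{n-1}/s_i\rceil$ subject to $\sum s_i=4^{n-1}$. Nearly equal $s_i$ make this at most $n^2+n$, so it cannot change the leading constant.

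**Results.** We prove in Theorem 5.1 that, for an absolute constant $C$ and every non-constant Boolean function $f$,
$$L(f)\ge I(f)^2\bigl(1+\|\log_2I(f)\|^C\bigr).\tag{1.3}$$
For parity we obtain in Theorem 6.1 a continuous $1$-periodic function $P$ such that
$$L(n)=n^2P(\log_2n)+o(n^2),\qquad 1+\|t\|^C\le P(t)\le P_0(t).\tag{1.4}$$
We do not compute $C$, and we do not decide whether $P=P_0$.

**A rigidity approach.** We study a formula that nearly attains Khrapchenko's bound. Its number of levels is unbounded, so we cannot allow an error to grow from one level to the next. Three arguments avoid this.

1. A local analysis shows that two adjacent gates act either independently or as the two halves of an exclusive or. This is used over a bounded number of levels only.
2. An entropy argument shows that the inputs reaching a typical gate look uniform to every much smaller formula. Its error does not depend on the depth. Together with the first argument, it confines a certain ratio at each typical gate to values near $\frac12$, $1$ or $2$.
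3. An orthogonality relation between two martingales shows that the remaining errors do not accumulate along a path.

Several tools are borrowed. The routing of pairs of inputs is that of Karchmer and Wigderson [4]. The spectral form of Khrapchenko's bound is due to Koutsoupias [6]; see also [7]. The entropy computation in Section 4 extends the information-theoretic proof of that bound; see [2]. The appendix uses Spira's tree splitting [11].

Section 2 collects properties of nearly extremal rectangles. Sections 3, 4 and 5 carry out the three arguments, and Section 6 gives the applications.

**Notation.** Let $\Omega=\{0,1\}^n$. We write $z^i$ for $z$ with bit $i$ flipped, and $z^{ij}=(z^i)^j$. The pair $\{z,z^i\}$ is an *edge* in *direction* $i$, and $e(A,B)$ is the number of edges between $A$ and $B$. The size of a formula $g$ is $|g|$. The mean over a set $X$ is $\mathbb E_X$.

## 2. Tight rectangles

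**Routes.** Let $g$ be a formula, with $g(x)=1$ and $g(y)=0$. The *route* of $(x,y)$ starts at the root. At an $\vee$-gate it enters the leftmost child that is true at $x$, and at an $\wedge$-gate the leftmost child that is false at $y$. It ends at a leaf $\ell(x,y)$ on whose variable $x$ and $y$ differ.

The pairs routed through a node $v$ form a rectangle $A_v^*\times B_v^*$. An $\vee$-gate splits the first side and keeps the second, and an $\wedge$-gate does the reverse. Explicitly, $x\in A_v^*$ when the subformula at $v$ is true, the siblings along its path under $\wedge$-gates are true, and the left siblings under $\vee$-gates are false. So membership in $A_v^*$, and dually in $B_v^*$, is decided by a formula of size at most $|g|$.

The edges in the rectangle of a leaf form a matching. Applying Cauchy–Schwarz within each leaf and then over the leaves gives, for real functions $\phi,\psi$,
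$$\sum_{\substack{\{x,y\}\text{ an edge}\\ g(x)=1,\ g(y)=0}}\phi(x)\psi(y)\le\sqrt{|g|}\,\|\phi\|_2\|\psi\|_2.\tag{2.1}$$
For $A\subseteq g^{-1}(1)$ and $B\subseteq g^{-1}(0)$ this gives Khrapchenko's inequality $e(A,B)^2\le|g||A||B|$. We put $A_v=A\cap A_v^*$ and $B_v=B\cap B_v^*$.

**Asymptotic conventions.** In Sections 2–5, all objects belong to a sequence along which a parameter $\varepsilon>0$ tends to $0$. Sizes of formulas need not tend to infinity.

- A quantity is *small* if it is $O(\varepsilon^c)$ for some fixed $c>0$. The letter $\delta$ denotes small quantities, which may differ between occurrences.
- We write $a\approx b$ if $a/b-1$ is small, and $a\asymp b$ if $a/b$ lies between positive constants.
- A subset is *null* if its relative size is small. *Almost all* means all outside a null set.

We pass to subsequences freely. We may thus assume that a given non-null subset has relative size $\varepsilon^{o(1)}$, so that null sets remain null relative to it. By Markov's inequality, a property of almost all pairs holds, for almost every first coordinate, for almost every second coordinate.

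A rectangle $(A,B)$ with non-empty sides $A\subseteq g^{-1}(1)$ and $B\subseteq g^{-1}(0)$ is *tight* for $g$ if $e^2\approx|g||A||B|$, where $e=e(A,B)$. Its *degrees* are $s=e/|A|$ and $t=e/|B|$, so that $st\approx|g|$.

**Lemma 2.1.** *Let $(A,B)$ be tight for $g$, and put $\kappa=e/|g|$. Almost all leaves can be declared* good *so that the following hold.*

*(i) Uniformly over good leaves, $|A_\ell|\approx|B_\ell|\approx e(A_\ell,B_\ell)\approx\kappa$. The good leaves receive almost all edges and almost all pairs of $A\times B$.*

*(ii) Let $H$ consist of all edges between $g^{-1}(1)$ and $g^{-1}(0)$ whose leaf is good. Its degrees are at most $(1+\delta)s$ on $g^{-1}(1)$ and at most $(1+\delta)t$ on $g^{-1}(0)$.*

*(iii) Every tight rectangle for $g$ has almost all its edges in $H$, and has degrees $\approx s$ and $\approx t$.*

*(iv) One can flag at most $\delta e$ pairs $(z,i)$ with the following property. If $(x,y)\in A\times B$ has leaf $\ell$ with variable $i$, and neither $(x,i)$ nor $(y,i)$ is flagged, then*
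$$x^i\in B_\ell\quad\text{and}\quad y^i\in A_\ell.\tag{2.2}$$

*(v) Suppose that $g$ is a disjunction of boundedly many $g_j$ with $|g_j|\asymp|g|$. Then almost every $x\in A$ satisfies exactly one $g_j$. The rectangle $(A\cap g_j^{-1}(1),B)$ is tight for $g_j$, with degrees $\approx s$ and $\approx t|g_j|/|g|$. The dual statement holds for conjunctions.*

*Proof.* Let $e_\ell=e(A_\ell,B_\ell)$, which is at most $\min(|A_\ell|,|B_\ell|)$. Then
$$\sum_\ell\Bigl(|A_\ell||B_\ell|-e_\ell^2+(e_\ell-\kappa)^2\Bigr)=|A||B|-|g|\kappa^2\le\eta|g|\kappa^2$$
for some small $\eta>0$. Call $\ell$ good if its term is at most $\sqrt\eta\,\kappa^2$. This gives (i).

Distinct edges at $x\in g^{-1}(1)$ have distinct leaves, and the corresponding sets $B_\ell$ are disjoint. Hence $x$ has at most $(1+\delta)|B|/\kappa\approx s$ edges in $H$. The other side is symmetric, which proves (ii).

Apply (i) to a second tight rectangle. Any null set of leaves receives a null set of its edges, so almost all its edges lie in $H$. By (ii), its degrees are at most $(1+\delta)s$ and $(1+\delta)t$. Their product is $\approx st$, which proves (iii).

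For (iv), let $\ell$ have variable $i$. If $\ell$ is good, flag $(z,i)$ for each $z\in A_\ell\cup B_\ell$ missed by the matching between these sets. Otherwise flag $(z,i)$ for each $z$ in the smaller of $A_\ell,B_\ell$. Now
$$\sum_\ell\min(|A_\ell|,|B_\ell|)\le\sqrt{|g||A||B|}\approx e,$$
and the good leaves already contribute $\approx e$. So at most $\delta e$ pairs are flagged.

For (v), tightness does not depend on the order or bracketing of the $g_j$. Make $g_j$ the left child $v$ of the root, so that $A_v=A\cap g_j^{-1}(1)$. By (i), $e(A_v,B)\approx\kappa|g_j|$ and $|A_v||B|\approx\kappa^2|g_j|$. This gives tightness and the degrees. The sets $A\cap g_j^{-1}(1)$ cover $A$ and their sizes sum to $\approx|A|$, so their overlaps are null. $\square$

By (i) and (ii), almost all points of $A$ and $B$ have $\approx s$ and $\approx t$ neighbours on the other side. A null set of points meets a null set of edges, and deleting it preserves tightness. By (iii), the *ratio* $\rho(g):=|A|/|B|=t/s$ is, up to $\approx$, the same for all tight rectangles.

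Let $d_B(z)$ count the neighbours of $z$ in $B$. By (2.1), the sum of $d_B(z)^2$ over $g^{-1}(1)$ is at most $|g||B|$. The points of $A$ contribute at least $e^2/|A|$. Hence a tight rectangle satisfies
$$\sum_{z\in g^{-1}(1)\setminus A}d_B(z)^2\le\delta|g||B|,\tag{2.3}$$
and the same holds with the sides exchanged.

**Rectangles with a full side.**

**Lemma 2.2.** *Suppose that $(A,B)$ is tight for $g$, where $B=g^{-1}(0)$ and $|B|\ge2^{n-1}$. Then $s\approx t$ and $|B|\approx2^{n-1}$.*

*Proof.* We have $t\le s$. There are $\approx es$ triples $(x,i,j)$ such that $x\in A$ and $i,j$ are directions of $H$-edges at $x$.

Suppose that $z=x^{ij}$ lies in $B$. The variable of $\ell(x,z)$ is $i$ or $j$, say $i$. Since $z^i=x^j\notin A$, one of $(x,i)$ and $(z,i)$ is flagged. A flag $(x,i)$ belongs to $O(s)$ triples. A flag $(z,i)$ determines $x^j$, so it belongs to $O(t)$ triples. Hence $g(x^{ij})=1$ for almost all triples.

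It follows that almost every point of $B$ has at least $(1-\delta)s$ neighbours in $g^{-1}(1)$. Khrapchenko's inequality gives
$$st\approx|g|\ge(1-\delta)s^2\,|B|/|g^{-1}(1)|.$$
Both assertions follow, since $t\le s$ and $|g^{-1}(1)|\le|B|$. $\square$

**A local test for tightness.** For a function $Z$ on a subset of $\Omega$, let $\lambda(Z)$ be the largest adjacency eigenvalue of the graph of edges on which $Z$ changes. By (2.1), $\lambda(g)\le\sqrt{|g|}$. If $Z$ equals $Z_c$ on each fibre $W^{-1}(c)$ of a function $W$, then splitting the graph gives
$$\lambda(Z)\le\lambda(W)+\max_c\lambda(Z_c).\tag{2.4}$$

Fix a tight rectangle $(A,B)$ for $g$, and choose $\omega=(x_*,y_*)$ uniformly in $A\times B$. A *step* from $z\in\Omega$ considers the leaf $\ell=\ell(z,y_*)$ if $g(z)=1$, and $\ell=\ell(x_*,z)$ if $g(z)=0$. Let $i$ be its variable. The step succeeds, and moves to $z^i$, if $\ell$ is good and $z^i$ lies on the opposite side of $A_\ell^*\times B_\ell^*$. Put $Z_\omega(z)=0$ if two consecutive steps from $z$ succeed, and $Z_\omega(z)=1$ otherwise. Let $\varphi(z)$ be the mean of $Z_\omega(z)$ over $\omega$.

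**Lemma 2.3.** *(i) We have $\lambda(Z_\omega)\le25\sqrt{|g|}$ for every $\omega$.*

*(ii) If $X$ is a side of any tight rectangle for $g$, then $\mathbb E_X\varphi$ is small.*

*(iii) If $\mathbb E_\Omega\varphi\to0$, then $\rho(g)\to1$ and $\mathbb E_\Omega g\to\frac12$.*

*Proof.* Appendix A shows that $z\mapsto\ell(z,y_*)$, and dually $z\mapsto\ell(x_*,z)$, has $\lambda\le11\sqrt{|g|}$. The test evaluates two such functions and three formulas of size at most $|g|$. So (i) follows from (2.4).

A successful step follows an edge of $H$. By Lemma 2.1(i), a given $H$-edge at $z$ is followed with probability $\approx1/s$ if $g(z)=1$, and $\approx1/t$ if $g(z)=0$. The two steps use different coordinates of $\omega$. By Lemma 2.1(iii), there are $\approx|X|st$ two-step walks in $H$ starting in $X$. This proves (ii).

For (iii), assume by symmetry that $B'=g^{-1}(0)$ has at least $2^{n-1}$ points. Let $A'$ be the set of points of $g^{-1}(1)$ with $H$-degree at least $(1-\eta)s$, where $\eta\to0$ sufficiently slowly. From a uniform point of $B'$, the first step reaches $A'$ with probability $1-o(1)$. Therefore
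$$e(A',B')\ge(1-o(1))t|B'|,\qquad e(A',B')\ge(1-\eta)s|A'|.$$
So $(A',B')$ is tight once $\varepsilon$ is replaced by a larger sequence tending to $0$. Apply Lemmas 2.2 and 2.1(iii) with that parameter. $\square$

## 3. Adjacent gates

A point can reach a gate without reaching a given child of it. We show that such a point still lies in a tight rectangle for that child, except in one configuration, which is modelled on an exclusive or.

**Lemma 3.1.** *Let $g=G\vee K$. Suppose that each of $G,K$ is a literal or a conjunction of boundedly many (at least two) formulas, and that each conjunct $K_\gamma$ of $K$ is a literal or a disjunction of two formulas. Assume that all these formulas have size $\asymp|g|$. Let $(A,B)$ be tight for $g$, with $|A|\asymp|B|$.*

*Then, along a subsequence and up to a null set, $A\cap G^{-1}(1)$ is a disjoint union of boundedly many sets $X$, each of one of two kinds.*

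*(a) $X$ is a side of a tight rectangle for $K$.*

*(b) $\rho(K)\approx\frac12$, and the conjuncts of $K$ fall into two groups such that, for each group, $X$ is a side of a tight rectangle for its conjunction.*

*Proof.* Put $m=\sqrt{|g|}$. After deleting a null set, all degrees in $(A,B)$ are $O(m)$, and $A$ is the disjoint union of $A_1=A\cap G^{-1}(1)$ and $A_2=A\cap K^{-1}(1)$. A set of configurations given by a point and $r$ directions is null if it has at most $\delta|A|m^r$ members. By the degree bound, extending a null set of configurations along an edge gives a null set.

Let $N(x)$ be the set of directions from $x\in A$ into $B$, and $N_i(y)$ the set of directions from $y\in B$ into $A_i$. For almost all points,
$$|N(x)|\approx s,\qquad|N_1(y)|\approx t_1:=|G|/s,\qquad|N_2(y)|\approx t_2:=|K|/s.$$
Call $j,k\in N(x)$ *linked* at $x\in A_1$ if $x^{jk}\in A_2$, and symmetrically at points of $A_2$. The points $x,x^j,x^{jk},x^k$ then form a *square*.

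*Step 1: an exchange rule.* The leaf of the two ends of a three-step walk has one of the three directions as its variable. A flag at an end, in one of these directions, belongs to $O(m^2)$ walks. So (2.2) holds for the ends of almost every three-step walk.

Let $x\in A_1$, let $k,l\in N(x)$, and let $j\in N_2(x^k)$. The pair $(x^{kj},x^l)$ has a leaf $\ell$ in $K$, so $A_\ell\subseteq A_2$. Given (2.2), its variable is not $l$, since $x\notin A_2$. The variables $j$ and $k$ give, respectively, the two alternatives
$$x^{lj}\in A_2\quad\text{and}\quad\ell(x^{lj},x^l)=\ell(x^{kj},x^k),\tag{3.1}$$
$$k,l\text{ are linked at }x\quad\text{and}\quad j\in N(x).\tag{3.2}$$
One of them holds for almost all $(x,k,l,j)$.

Next take distinct $j,k,l\in N(x)$. To a linked pair $\{j,k\}$ attach the pair of points $(x^{jk},x^l)$. If its leaf has variable $j$, then (2.2) puts $(x^{lj},x^k)$ in the same leaf, and this is the pair attached to $\{l,j\}$. We obtain an involution without fixed points on the linked pairs. So almost every triple contains an even number of linked pairs. This is trivially true of triples with a repeated direction.

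Fix a typical $l$, and divide $N(x)$ into two *classes* according to whether a direction is linked to $l$. For almost all $(x,j,k)$, the directions $j,k$ are then linked exactly when they lie in different classes.

*Step 2: open and closed points.* Alternative (3.2) is impossible when $j\notin N(x)$. Hence, for almost all $(x,k,l)$, the sets $N_2(x^k)\setminus N(x)$ and $N_2(x^l)\setminus N(x)$ differ by at most $\delta m$ elements. The rest of $N_2(x^k)$ consists of the directions linked to $k$. Since $|N_2(x^k)|\approx t_2$, the numbers of directions linked to $k$ and to $l$ differ by at most $\delta m$.

So at almost every $x$, either one class has at most $\delta m$ elements or both have $\approx s/2$. Call $x$ *open* in the first case and *closed* in the second. Steps 1 and 2 apply equally to $A_2$. Only a null set of squares has an open corner in $A$.

If the closed points are null, we call all points open and go to Step 6. In Steps 3–5 we assume that they are not null. Then the squares are not null, and neither are the closed points of $A_1$ or of $A_2$. Neither $G$ nor $K$ is a literal, because each changes in both directions of a square.

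*Step 3: the degrees.* For $y\in B$ let $\gamma(y)$ index the leftmost false conjunct of $K$. For almost all $y$ it is the only false conjunct. By Lemma 2.1(v), at almost every $x'\in A_2$ each value $\gamma$ occurs on a proportion $\approx|K_\gamma|/|K|$ of the neighbours.

At a closed $x'$, the pairs of directions that differ both in class and in $\gamma$ therefore have proportion bounded below. So the squares $x,x^k,x^{kl},x^l$ with $x\in A_1$ and $\gamma(x^k)\ne\gamma(x^l)$ are not null. For these, (3.1) is impossible, as the two leaves lie in different conjuncts. By (3.2), almost all of $N_2(x^k)$ is linked to $k$. This gives $t_2\approx s/2$, and symmetrically $t_1\approx s/2$. In particular $\rho(K)\approx\frac12$.

Comparing sizes, we get for almost every edge $(x,x^k)$ at a closed $x\in A_1$:
$$N_2(x^k)\text{ is, up to }\delta m\text{ elements, the class at }x\text{ not containing }k.\tag{3.3}$$
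The same holds with $A_1$ and $A_2$ exchanged. So almost every path from $A_1$ through $B$ to $A_2$ with one closed end lies in a square, and has both ends closed. Call $y\in B$ open or closed according to the majority of its neighbours. Then almost every edge joins points of the same kind.

*Step 4: opposite corners fail different conjuncts.* Two directions $j,l$ linked to $k$ are almost never linked to each other. So the exchange rule gives, for almost all such $(x,k,j,l)$ with $x\in A_1$,
$$\ell(x^{jk},x^j)=\ell(x^{lk},x^l),\qquad\text{and hence}\qquad\gamma(x^j)=\gamma(x^l).\tag{3.4}$$

We claim that $\gamma(x^j)\ne\gamma(x^k)$ for almost all squares. Suppose that both equal $\gamma$. Then $K_\gamma$ changes in two directions at $x^{jk}$, so it is not a literal. Write $K_\gamma=D\vee D'$. By (3.3) and (3.4), almost all neighbours of $x^k$ in $A_2$ lie in $A_\ell$ for a single leaf $\ell$ of $K_\gamma$. They all satisfy the disjunct containing $\ell$.

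By Lemma 2.1(v), however, at almost every $y$ with $\gamma(y)=\gamma$, each of $D,D'$ fails on a proportion bounded below of the neighbours in $A_2$. This proves the claim.

*Step 5: the closed points.* By Step 4, at almost every closed $x'\in A_2$ each value of $\gamma$ is confined to one class, up to $\delta m$ exceptions. This defines an unordered partition $\Pi(x')$ of the conjuncts into two groups. Each group has total size $\approx|K|/2\approx s^2/4$.

Let $y$ be closed, with typical neighbours $y^j,y^l\in A_2$. By the symmetric form of (3.3), $N_1(y)$ is a class at both, up to $\delta m$ elements. For almost all $k\in N_1(y)$, (3.4) at $x=y^k$ gives $\gamma(y^{jk})=\gamma(y^{lk})$. So $\Pi(y^j)=\Pi(y^l)$, and we call this common value $\Pi(y)$.

The two $B$-corners of a square have a common neighbour in $A_2$, so they almost always have the same $\Pi$. At a closed $x\in A_1$, almost all pairs from different classes span squares. Hence $\Pi$ extends to these points too, and is constant on almost every edge between closed points.

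Fix a partition for which the set $X$ of closed points of $A_1$ with that value is not null. Let $J$ be the conjunction of either group. For almost every $x\in X$, Step 4 shows that $J$ is false on $\approx s/2$ neighbours and true on $\approx s/2$ neighbours.

The rectangle $(A_2,B\cap J^{-1}(0))$ is tight for $J$. So (2.3) forces $J(x)=0$ for almost all $x\in X$, and we delete the other points. Let $Y$ consist of the closed $y$ with the given partition and with $J(y)=1$. In $(Y,X)$, almost all degrees are $\approx s/2$. Since $|J|\approx s^2/4$, this rectangle is tight. Thus $X$ is of kind (b).

*Step 6: the open points.* Let $X$ be the set of open points of $A_1$, and suppose that it is not null. Consider the $\approx|X|st_2$ paths $x,x^k,x'=x^{kj}$ with $x\in X$ and $x'\in A_2$. Put $z=x^j=(x')^k$. For almost all these paths, $x'$ is open and $z\notin B$.

Almost no $l\in N(x)$ is linked to $k$. So by (3.1), $z$ has at least $(1-\delta)s$ neighbours $z^l$ in $A_2$. Symmetrically, $z^l\in A_1$ for almost all $l\in N(x')$. These last points are joined to $x'$ through $(x')^l$, so almost all of them are open. Thus $z$ also has at least $(1-\delta)s$ neighbours in $X$.

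Let $U$ be the set of points outside $B$ with both properties. Apply the dual of (2.3) to the tight rectangle $(A_2,B)$ for $K$. It shows that only a null set of edges joins $A_2$ to $U\cap K^{-1}(0)$. So almost all our paths have $z\in Y:=U\cap K^{-1}(1)$. An edge $(x,z)$ arises from at most $|N(x)|$ paths, and $|N(x)|\approx s$ outside a null set. Therefore
$$e(Y,X)\ge(1-\delta)t_2|X|,\qquad e(Y,X)\ge(1-\delta)s|Y|.$$
Since $|K|=st_2$, the rectangle $(Y,X)$ is tight for $K$. Thus $X$ is of kind (a). $\square$

We now iterate the lemma a bounded number of times.

**Proposition 3.2.** *Take a fixed tree with alternating gates $\wedge,\vee$, each having at least two children. Let $g$ be obtained by placing formulas of size $\asymp|g|$ at its terminal nodes. Let $h$ be the subformula at a node of depth $r\ge1$, and suppose that all terminal nodes of depth at most $r+1$ are literals. Let $X$ be a side of a tight rectangle for $g$, and suppose that $\rho(g)\asymp1$.*

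*Then, along a subsequence, one of the following holds.*

*(i) Up to a null set, $X$ is a disjoint union of boundedly many sides of tight rectangles for $h$.*

*(ii) $h$ is a conjunction with $\rho(h)\approx\frac12$, or a disjunction with $\rho(h)\approx2$.*

*Proof.* A *section* at a gate is that gate applied to a non-empty subset of its children. By Lemma 2.1(v) and (iii), every section has ratio $\asymp1$. We descend towards $h$ and maintain a partition of almost all of $X$. Each part is a side of a tight rectangle for some section at the current gate, and that section includes the next node $K$ on the path.

By duality, let the gate be $\vee$. A part on the false side is, by Lemma 2.1(v), a side of a tight rectangle for $K$. Split a part on the true side according to which child is true. The piece belonging to $K$ is a side of a tight rectangle for $K$. For the piece belonging to another child $G$, apply Lemma 3.1 to $G\vee K$.

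In case (a) we continue with all of $K$. In case (b) we continue with the group containing the next node on the path, unless $K=h$, in which case (ii) holds. If case (b) does not occur at $K=h$, then (i) holds. $\square$

## 4. Equidistribution properties of the rectangles

*In this section and the next, $F$ is a formula of size $L\le(1+\varepsilon)I^2$, where $I=I(F)$.* Put $A=F^{-1}(1)$ and $B=F^{-1}(0)$. Since $e(A,B)=2^{n-1}I$, the rectangle $(A,B)$ is tight, with $|A|\approx|B|\approx2^{n-1}$ and $s\approx t\approx I$.

Let $F_v$ be the subformula at $v$, and $L_v$ its size. Let $E_v$ be the set of edges in $A_v\times B_v$, and let $E$ be this set at the root. Put
$$a_v=\frac{|A_v|}{|A|},\qquad b_v=\frac{|B_v|}{|B|},\qquad p_v=\frac{|E_v|}{|E|},\qquad q_v=a_vb_v.$$
Each of $p_v$, $q_v$ and $L_v/L$ defines a probability measure on the leaves. By Lemma 2.1(i), the three measures have the same null sets.

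**Proposition 4.1.** *Almost all leaves can be declared* typical *so that the following hold, uniformly over the nodes $u$ on the paths to typical leaves.*

*(i) $p_u\approx q_u\approx L_u/L$. In particular, $(A_u,B_u)$ is tight for $F_u$.*

*(ii) For $X\in\{A_u,B_u\}$ and every $Z:\Omega\to\{0,1\}$,*
$$\mathbb E_\Omega Z\le2\,\mathbb E_XZ+O\bigl((\lambda(Z)^2/L_u)^{1/4}\bigr)+o(1).\tag{4.1}$$
*The implied constant is absolute, and the term $o(1)$ does not depend on $Z$.*

*Proof.* The three measures agree up to $\approx$ on good leaves. Let $\eta^2$ be a small bound for the mass of the other leaves. For each measure, the highest nodes below which those leaves have conditional mass above $\eta$ have total mass at most $\eta$. Discarding the leaves below these nodes gives (i).

*Two random descents.* Let $d_v(z)$ be the degree of $z$ in $E_v$. Start at the root, holding a uniform edge of $E$. At an $\vee$-gate $v$, holding $(x,y)$, choose a child $v'$ with probability
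$$d_{v'}(y)/d_v(y)\quad\text{under }\mathbb P,\qquad p_{v'}/p_v\quad\text{under }\mathbb Q.$$
Keep the edge if it lies in $E_{v'}$. Otherwise replace it by a *fresh* edge, chosen uniformly among the edges of $E_{v'}$ at $y$. If there is none, which can happen only under $\mathbb Q$, continue the descent without an edge. At an $\wedge$-gate use $x$ in place of $y$.

Under $\mathbb Q$, the final leaf has law $p$ and is independent of the initial edge. Under $\mathbb P$, induction gives for every edge $\xi\in E_{v'}$
$$\mathbb P(\text{hold }\xi\text{ at }v')=\frac1{|E|},\qquad\mathbb P(\xi\text{ is fresh at }v')=\frac{1-d'/d}{|E|}.\tag{4.2}$$
Here $d$ and $d'$ are the degrees in $E_v$ and $E_{v'}$ of the retained endpoint. Indeed, keeping $\xi$ contributes $(d'/d)/|E|$, and each of the $d-d'$ edges that can be replaced by $\xi$ contributes $1/(d|E|)$.

Let $R$ be the running likelihood ratio of $\mathbb P$ to $\mathbb Q$. It is the product of the factors $(d'/d)/(p_{v'}/p_v)$, and is $0$ once the edge is lost. By (4.2), the $\mathbb P$-mean of the final value of $\log R$ can be computed for one uniform edge $(x,y)$ following its own route.

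Along that route the product telescopes. The degree of $y$ changes only at $\vee$-gates, that of $x$ only at $\wedge$-gates, and both end at $1$. So the relative entropy of $\mathbb P$ with respect to $\mathbb Q$ is
$$\mathbb E_{(x,y)\in E}\log\frac1{d_{\rm root}(x)\,d_{\rm root}(y)\,p_{\ell(x,y)}}\le\log\frac L{st}\le\varepsilon.$$
Here we used the convexity of $d\log d$, the bound $\log L$ for the entropy of $p$, and $st\ge I^2$.

Let $\mathcal B$ be the event that $R$ ever falls below $\frac12$. Then $\mathbb P(\mathcal B)\le\frac12\mathbb Q(\mathcal B)$, so Pinsker's inequality gives $\mathbb Q(\mathcal B)\le\sqrt{2\varepsilon}$. Discard the null set of leaves with $\mathbb Q(\mathcal B\mid\ell)>\varepsilon^{1/4}$. The remaining leaves are the typical ones.

*Changes of $Z$ along a path.* Fix a typical leaf $\ell$ and a node $u$ on its path. If $v$ lies on this path and an event $\mathcal C$ is determined on arrival at $v$, then
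$$\mathbb Q(\mathcal C\setminus\mathcal B\mid\ell)\le2\,\mathbb P(\mathcal C\mid\text{the descent visits }v).\tag{4.3}$$
Call an edge *split* if $Z$ changes on it. At most $\lambda(Z)\sqrt{|A_v||B_v|}$ edges of $E_v$ are split. By tightness, their proportion $\sigma_v$ is at most $2\lambda(Z)/\sqrt{L_v}$.

Cut the path from the root to $u$ into consecutive stretches. A stretch beginning at $v_0$ continues as long as $|E_v|>\frac12|E_{v_0}|$. For $\xi\in E_{v_0}$, let $W(\xi)$ be the sum of the terms $1-d'/d$ in (4.2) over the later nodes $v'$ of the stretch with $\xi\in E_{v'}$.

List the $D$ edges of $E_{v_0}$ at a point $y$ in decreasing order of how long they remain on the stretch. While the $j$th edge remains, $y$ has degree at least $j$. Since $1-d'/d\le\log(d/d')$, the $\vee$-gates contribute at most $\log(D/j)$ to its weight. Moreover $\sum_{j\le D}\log^2(D/j)\le2D$. The $\wedge$-gates are symmetric, so
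$$\sum_{\xi\in E_{v_0}}W(\xi)^2\le8|E_{v_0}|.$$

By (4.2), (4.3) and Cauchy–Schwarz, the $\mathbb Q(\cdot\mid\ell)$-probability of avoiding $\mathcal B$ and holding a split edge during this stretch is at most
$$2\sigma_{v_0}+\frac4{|E_{v_0}|}\sum_{\xi\text{ split}}W(\xi)\le14\sqrt{\sigma_{v_0}}.$$
The values $p_{v_0}\approx L_{v_0}/L$ at least halve from one stretch to the next. So the sum over all stretches is $O((\lambda(Z)^2/L_u)^{1/4})$.

Consecutive edges held share an endpoint. If none is split, then $Z$ is constant on all their endpoints. Now $Z=1$ at some endpoint of the initial edge with probability at least $\mathbb E_\Omega Z-o(1)$. By (4.3) and Lemma 2.1(ii), the probability of avoiding $\mathcal B$ and having $Z=1$ at both endpoints of the edge held at $u$ is at most $2\,\mathbb E_XZ+o(1)$. This proves (4.1). $\square$

## 5. The log-periodic inequality

**Theorem 5.1.** *There is an absolute constant $C$ such that every non-constant Boolean function $f$ satisfies*
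$$L(f)\ge I(f)^2\bigl(1+\|\log_2I(f)\|^C\bigr).$$

We first determine the local shape of the formula $F$ of Section 4. Call a node *typical* if it lies on the path to a typical leaf.

**Lemma 5.2.** *There is a constant $\alpha\in(0,1)$ such that the following holds far enough along the sequence. If a typical node $w$ lies below $u$ and $L_w\le\alpha L_u$, then $a_w\le(1-\alpha)a_u$ and $b_w\le(1-\alpha)b_u$.*

*Proof.* Otherwise there is a subsequence with $L_w/L_u\to0$ and, say, $b_w/b_u\to1$. Apply the test of Section 2 to $F_w$. The mean of $\varphi$ tends to $0$ on $B_w$, hence on $B_u$.

Average (4.1) over the functions $Z_\omega$, using Lemma 2.3(i). This gives $\mathbb E_\Omega\varphi\to0$, so $\mathbb E_\Omega F_w\to\frac12$ by Lemma 2.3(iii). But (4.1) with $Z=F_w$ gives $\mathbb E_\Omega F_w\to0$, a contradiction. $\square$

A child keeps one side of its parent's rectangle. So a typical child has more than a proportion $\alpha$ of its parent's leaves.

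**The reduced tree.** A *fork* is a gate with two typical children. Take the tree of typical nodes, suppress all gates that are not forks, and merge adjacent forks of the same type. Identify each merged gate with its highest fork. The resulting tree $\mathcal R$ has alternating gates, each with at least two children, and its leaves are the typical leaves. Put $\rho_v=a_v/b_v\approx\rho(F_v)$. The root of $\mathcal R$ has $a_v\approx b_v\approx1$.

Call a node *pure* if almost all leaves of $F$ below it are typical. Passing from a pure node to the next fork or typical leaf loses only atypical leaves. So $L_v$ and $q_v$, and hence both $a_v$ and $b_v$, change by factors $\approx1$. Both children of a pure fork are pure, and each has at most a proportion $1-\alpha$ of its leaves.

Along a run of $\vee$-forks of fixed length from a pure node, $b_v$ changes by a factor $\approx1$. By Lemma 5.2, such a run has length bounded in terms of $\alpha$. Consequently, a pure $\vee$-gate $v$ of $\mathcal R$ has boundedly many children $c$. They are pure, the sets $A_c$ are disjoint, and
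$$L_c\asymp L_v,\qquad L_c\le(1-\alpha)L_v,\qquad b_c\approx b_v,\qquad\frac{a_c}{a_v}\approx\frac{L_c}{L_v},\qquad\sum_ca_c\approx a_v.\tag{5.1}$$
The dual relations hold at $\wedge$-gates.

Let $F_v^{(d)}$ be the formula obtained by following $\mathcal R$ for $d$ levels below $v$, and placing the original subformulas at the nodes reached. Fix $d$, and let $v$ be pure. By (5.1) and induction, $F_v^{(d)}$ has size $\approx L_v$ and agrees with $F_v$ on almost all of $A_v$ and of $B_v$. So $(A_v,B_v)$, with null sets removed, is tight for $F_v^{(d)}$.

**Proposition 5.3.** *Let $w$ be a node of $\mathcal R$ such that $w$ and its ancestors are uniformly pure. Then, along a subsequence, $\rho_w\approx\frac12$, $\rho_w\approx1$ or $\rho_w\approx2$.*

*Proof.* We first show that, along a subsequence,
$$\rho_w\to1,\quad\text{or }w\text{ is an }\wedge\text{-gate with }\rho_w\approx\tfrac12,\quad\text{or }w\text{ is an }\vee\text{-gate with }\rho_w\approx2.\tag{5.2}$$
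This is clear at the root. It suffices to prove it when all proper ancestors of $w$ have ratios in $[\frac13,3]$, since the first node on the path with a ratio outside that interval would then contradict (5.2).

Suppose that the last two alternatives fail along every subsequence. Apply the test of Section 2 to $h=F_w^{(2)}$. Fix $r\ge1$, and let $u$ be the ancestor $r$ levels above $w$ in $\mathcal R$. Proposition 3.2 applies to $F_u^{(r+2)}$ and its subformula $h$, and its alternative (i) must hold. By Lemma 2.3(ii), the mean of $\varphi$ tends to $0$ on both $A_u$ and $B_u$.

If the depth of $w$ is bounded along a subsequence, we take $u$ to be the root and get $\mathbb E_\Omega\varphi\to0$. Otherwise we take a diagonal subsequence on which the preceding conclusion holds for every fixed $r$. Since $|h|\le(1-\alpha)^rL_u$, (4.1) and Lemma 2.3(i) give
$$\limsup\mathbb E_\Omega\varphi=O\bigl((1-\alpha)^{r/4}\bigr).$$
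The function $\varphi$ does not depend on $r$, so again $\mathbb E_\Omega\varphi\to0$. By Lemma 2.3(iii), $\rho_w\to1$. This proves (5.2).

It remains to improve $\rho_w\to1$ to $\rho_w\approx1$. At a leaf this follows from tightness, since the edges form a matching. Otherwise let $w$ be an $\vee$-gate, say. By (5.1), each child $c$ has $\rho_c\le1-\alpha+o(1)$. So (5.2), applied to $c$, gives $\rho_c\approx\frac12$. Since $\rho_w\approx\sum_c\rho_c$, there are two children and $\rho_w\approx1$. $\square$

*Proof of Theorem 5.1.* Suppose that the inequality with $C=k$ fails for some function $f_k$, for each $k\ge1$. Put $I=I(f_k)$ and $\theta=\|\log_2I\|$. Khrapchenko's bound shows that $0<\theta\le\frac12$. Set $\varepsilon=\theta^k$, and let $F$ be an optimal formula for $f_k$. We are in the setting of Section 4. The quantity $\theta=\varepsilon^{1/k}$ is not small along any subsequence. We shall find a subsequence along which it is small.

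Descend through the typical nodes at random, moving from a fork $v$ to its child $v'$ with probability $q_{v'}/q_v$. Let $\pi_w$ be the probability of visiting $w$. Write $\pi_w=\pi_w^\vee\pi_w^\wedge$, separating the factors contributed by the two types of fork. Then $\pi_w^\vee\ge a_w$ and $\pi_w^\wedge\ge b_w$, and $\pi_w/q_w$ does not decrease along a path.

Let $\eta^2>0$ be a small bound for the mass of the atypical leaves, under both $q$ and the uniform measure. Call $w\in\mathcal R$ *solid* if

- $\pi_w\le(1+\eta)q_w$, and
- below $w$ and below each of its ancestors, at most a proportion $\eta$ of the leaves is atypical.

The sum of $\pi_\ell-q_\ell$ over typical leaves is at most $\eta^2$. So the first condition excludes leaves of $q$-mass at most $\eta$. The second excludes at most a proportion $\eta$ of all leaves. Since $\pi_\ell\ge q_\ell$, the descent ends at a solid leaf with probability $1-\delta$.

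Ancestors of solid nodes are solid, and at solid nodes
$$\pi_w^\vee\approx a_w,\qquad\pi_w^\wedge\approx b_w.\tag{5.3}$$

Among the solid nodes and their children, choose one whose ratio is farthest from $\{\frac12,1,2\}$, and apply Proposition 5.3. Along a subsequence, all these ratios are then uniformly within a small distance of that set.

Let $c$ be a child of a solid node $v$. By (5.1),
$$\pi_c/\pi_v\approx q_c/q_v\approx(\rho_c/\rho_v)^{\pm1}.$$
Hence $\pi_c/\pi_v\approx\tau_c$ for some $\tau_c\in\{\frac14,\frac12\}$. The $\tau_c$ sum to $\approx1$ over the children of $v$, so eventually they sum to exactly $1$.

Start two processes at $U=V=1$. On a step from $v$ to $c$ in $\mathcal R$, multiply $U$ by $\tau_c\pi_v/\pi_c$ if $v$ is an $\vee$-gate, and multiply $V$ by this factor if $v$ is an $\wedge$-gate. Stop at a leaf, at a node that is not solid, or when $|U-1|>\frac12$.

The multiplier has conditional mean $1$, and only one process moves at each step. So $U$, $V$ and $UV$ are martingales. At the stopping time,
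$$\mathbb E\,(U-1)(V-1)=0.\tag{5.4}$$

At a solid node $w$, (5.3) shows that $Ua_w$ and $Vb_w$ are each $\approx$ an integer power of $2$. So is $\rho_w=a_w/b_w$, and hence so is $U/V$. The error here is uniform and does not depend on the depth. The quotient $U/V$ starts at $1$ and changes by a factor $\approx1$ at each step, so it cannot pass from one power of $2$ to another. Therefore $U\approx V$ uniformly, up to and including the stopping time.

Since $U$ is bounded, (5.4) now shows that $\mathbb E(U-1)^2$ is small. Thus some descent reaches a solid leaf $\ell$ with $U\approx1$, and $a_\ell$ is $\approx$ an integer power of $2$. On the other hand, $a_\ell\approx b_\ell$ and $a_\ell b_\ell\approx1/L\approx1/I^2$. So $I$ is $\approx$ an integer power of $2$, and $\theta$ is small. This contradiction proves the theorem. $\square$

## 6. Applications

**The parity function.** The optimal size satisfies an identity of the form studied in [3].

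**Theorem 6.1.** *There is a continuous $1$-periodic function $P$ such that*
$$L(n)=n^2P(\log_2n)-Q(n)\qquad(n\ge1),$$
*where $Q(n)\le0$ and $Q(n)=o(n^2)$. The function $x^2P(\log_2x)$ is convex, and*
$$1+\|t\|^C\le P(t)\le2^{-\{t\}}\bigl(3-2^{1-\{t\}}\bigr).$$
*In particular, $P(t)=1$ if and only if $t\in\mathbb Z$, and*
$$1=\liminf_{n\to\infty}\frac{L(n)}{n^2}<\limsup_{n\to\infty}\frac{L(n)}{n^2}\le\frac98.$$

*Proof.* Following [3], interpolate $L$ linearly between the integers. It is non-decreasing, because fixing a variable cannot enlarge a formula. By (1.2), $L(2x)\le4L(x)$ whenever $2x\ge2$ is an integer, and hence for all $x\ge1$. So the limit
$$M(x)=\lim_{j\to\infty}4^{-j}L(2^jx)$$
exists for all $x>0$, and the convergence is monotone. The function $M$ is non-decreasing, $M(2x)=4M(x)$, and $M(n)\le L(n)$.

For dyadic rationals $x,y>0$, (1.2) gives $M(x+y)\le2M(x)+2M(y)$, that is,
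$$M\Bigl(\frac{x+y}2\Bigr)\le\frac{M(x)+M(y)}2.$$
So $M$ is convex on the dyadic rationals. Being monotone, it is continuous and convex on $(0,\infty)$. By Dini's theorem the convergence is uniform on $[1,2]$, which means that $L(n)-M(n)=o(n^2)$.

Put $P(t)=4^{-t}M(2^t)$ and $Q(n)=M(n)-L(n)$. The upper bound on $P$ follows from $L(n)\le S(n)$. The lower bound follows from Theorem 5.1, since parity has average sensitivity $n$. $\square$

**Example 6.2 (Approximating parity).** Suppose that $f$ differs from parity on at most a proportion $\eta$ of the inputs. Each error destroys at most $n$ sensitive edges, so $(1-2\eta)n\le I(f)\le n$. Theorem 5.1 therefore gives, for every $\theta>0$, constants $\eta,c>0$ with the following property. Whenever $\|\log_2n\|\ge\theta$, every formula that agrees with parity on at least a proportion $1-\eta$ of the inputs has size at least $(1+c)n^2$.

## Appendix A. The dependence of the leaf on the input

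Fix $y$ with $g(y)=0$. We show that $z\mapsto\ell(z,y)$, defined on $g^{-1}(1)$, has $\lambda\le11\sqrt{|g|}$.

We prove a more general statement by induction. Suppose that some disjoint subformulas of $g$ are *frozen* on a set $W\subseteq g^{-1}(1)$. This means that each is constant on $W$, and that no route of a pair $(z,y)$ with $z\in W$ enters it. If $k$ leaves lie outside the frozen subformulas, we claim that $\lambda\le11\sqrt k$ on $W$.

For $k\le1$ the function is constant. For $k\ge2$, choose a node $v$ having between $k/3$ and $2k/3$ of the unfrozen leaves below it. Consider two bits: the value at $v$, and whether the route passes through $v$. On $W$, each is constant or is computed by a formula of size at most $k$.

Fix both bits. If the route passes through $v$, apply the induction hypothesis to the subformula at $v$. If it does not, freeze that subformula. In either case at most $2k/3$ unfrozen leaves remain. By (2.4),
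$$\lambda\le2\sqrt k+11\sqrt{2k/3}\le11\sqrt k.\qquad\square$$
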